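# Fundamental projections and the crossed product decompositions of an almost periodic von Neumann algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** A purely infinite von Neumann algebra with an almost periodic weight has a discrete decomposition, and Dykema showed that its continuous decomposition is induced from the discrete one. A short proof is given, resting on one lemma about Fourier coefficients. The same lemma yields his model for the trace-scaling flow on the injective II$_\infty$ factor, for every countable dense subgroup of the positive reals and without type III theory. Examples show that the hypotheses of the model theorem, as originally stated, must be corrected.

## Introduction.

Takesaki [13] wrote every type III von Neumann algebra $M$ as the crossed product of a semifinite algebra by a trace-scaling action of $\mathbf R_+^*$. When $M$ has an almost periodic weight, the work of Connes [2], [3] makes a countable subgroup $\Gamma\subseteq\mathbf R_+^*$ available in place of $\mathbf R_+^*$.

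Dykema [6] constructed this discrete decomposition $M\simeq N\rtimes_\beta\Gamma$ for every separable, purely infinite $M$ with an almost periodic weight. His main result is that the continuous decomposition is induced from the discrete one, even when $\Gamma$ is dense ([6], Proposition 3.3 and Corollary 3.4; numbering follows the arXiv version). His proof builds Fourier–Plancherel models of both crossed products out of spectral subspaces, changes variables, and computes an intersection with a commutant. As an application he gave a model for the trace-scaling flow on the injective II$_\infty$ factor ([6], Theorem 4.2). That step also uses an analysis of the center of $N$, Powers factors, Connes' criterion for type III$_1$, and the classification of actions up to outer conjugacy.

In this paper all of those steps are replaced by Lemma 1.2.2. The algebra $N$ is a crossed product of $M$ by a compact group, with canonical unitaries $u_g$, and the modular group of $M$ is implemented by a one-parameter subgroup $u_{\iota(t)}$. Inside $L^\infty(\mathbf R_+^*,N)$, the algebra $M$ and the functions
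$$\mu\longmapsto\mu^{it}u_{\iota(t)}$$
generate a copy of the continuous core. The lemma says at once that this copy is the whole induced algebra. Its proof uses only that a continuous function on a compact abelian group is determined by its Fourier coefficients.

The discrete decomposition and the induction theorem are proved in full, the latter under weaker hypotheses than in [6]. The model theorem cannot be proved as printed, because it is false for two separate reasons. Its arithmetic hypothesis does not make $\Gamma$ dense, and induction from a dense subgroup does not respect outer conjugacy. The corrected statement covers the action actually constructed in [6], and a cocycle perturbation of every trace-scaling action.

The ingredients have precedents. Lemma 1.2.2(ii) is the compact abelian case of the uniqueness of the coefficient algebra in Landstad's characterization of crossed products [10]. Theorem 3.1 could be deduced from Landstad's theorem for noncompact groups, but the argument below does not need it. The trace in §2 is the one in [6]. Defining a trace on a fixed-point algebra by cutting with a fundamental domain is standard (compare [9]), as is the cocycle built from isometries in §4 (compare [5]). The later accounts [15, §2.2] and [7, §1.4] recall the discrete decomposition and refer to [6] for details. I know of no other proof of the induction theorem in print.

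Notation and the lemma are in §1. The discrete decomposition is treated in §2, the continuous one in §3, and the model in §4. The counterexamples are in §5.

## §1. Preliminaries and notation.

Groups are abelian, locally compact and second countable, actions are continuous, and von Neumann algebras have separable preduals. "Normal, faithful and semifinite" is abbreviated n.f.s. The dual of $\mathbf R$ is identified with $\mathbf R_+^*$ by $\langle t,\mu\rangle=\mu^{it}$.

### §1.1. Crossed products and induced actions (Takesaki [13]).

Let $\sigma$ be an action of a group $E$ on $M$. The crossed product $M\rtimes_\sigma E$ is generated by a copy of $M$ and unitaries $\lambda_t$ implementing $\sigma_t$. The dual action of $k\in\hat E$ fixes $M$ and multiplies $\lambda_t$ by $\overline{\langle t,k\rangle}$. Write $\chi_t$ for the function $k\mapsto\langle t,k\rangle$. These functions generate $L^\infty(\hat E)$.

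We use two basic facts from [13].

**(A)** The crossed product does not depend on the faithful normal representation of $M$ used to define it. Consequently, if $M\subseteq B(H)$ and $\sigma_t=\operatorname{Ad}v_t$ for a strongly continuous unitary representation $v$, then
$$a\mapsto1\otimes a,\qquad\lambda_t\mapsto\chi_t\otimes v_t$$
extends to a faithful normal representation of $M\rtimes_\sigma E$ on $L^2(\hat E)\otimes H$. To see this, conjugate the defining representation on $L^2(E,H)$ by the unitary $(W\xi)(s)=v_s\xi(s)$, and take the Fourier transform.

**(B)** *Takesaki duality:* $(M\rtimes_\sigma E)\rtimes_{\hat\sigma}\hat E\simeq M\otimes B(L^2(E))$.

If $M$ is purely infinite and $\phi$ is an n.f.s. weight, the *continuous decomposition* of $M$ is the algebra $M\rtimes_{\sigma^\phi}\mathbf R$ with its dual action of $\mathbf R_+^*$.

**Definition 1.1.1.** Let $\beta$ be an action of a discrete group $\Gamma$ on $N$, and let $j:\Gamma\to K$ be a homomorphism. On $L^\infty(K)\otimes N=L^\infty(K,N)$ define commuting actions of $\Gamma$ and $K$ by
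$$(\tilde\beta_\gamma f)(k)=\beta_\gamma\big(f(j(\gamma)k)\big),\qquad(\theta_lf)(k)=f(l^{-1}k).$$
The *induced algebra* $\operatorname{Ind}\beta$ is the fixed-point algebra of $\tilde\beta$. The *induced action* is the restriction of $\theta$ to $\operatorname{Ind}\beta$.

When $j$ is the inclusion of a subgroup, this is Definition 3.1 of [6].

### §1.2. Fundamental projections.

Let $\Gamma$ be a discrete group, $G$ its compact dual, and $\beta$ an action of $\Gamma$ on a von Neumann algebra $B$.

**Definition 1.2.1.** A projection $e\in B$ is *fundamental* for $\beta$ if the projections $e_\gamma=\beta_\gamma(e)$ are mutually orthogonal with sum $1$.

Given such an $e$, put $u_g=\sum_\gamma\langle g,\gamma\rangle e_\gamma$. Then $u$ is a strongly continuous unitary representation of $G$, and
$$\beta_\gamma(u_g)=\overline{\langle g,\gamma\rangle}\,u_g.\tag{1}$$
Conversely, if a strongly continuous unitary representation of $G$ in $B$ satisfies (1), then its spectral projections $e_\gamma=\int_G\overline{\langle g,\gamma\rangle}u_g\,dg$ are the translates of a fundamental projection. In particular, the dual action on a crossed product by $G$ has a fundamental projection, and the $u_g$ are then the canonical unitaries.

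**Lemma 1.2.2.** *Let $e$ be fundamental for $\beta$.*

(i) *For $\delta\in\Gamma$, the formula $T_\delta(y)=\sum_\gamma\beta_\gamma(e_\delta ye)$ defines a normal map $B\to B^\beta$, and*
$$T_\delta(y)\,e_\gamma=e_{\gamma\delta}\,\beta_\gamma(y)\,e_\gamma=e_{\gamma\delta}\,T_\delta(y).\tag{2}$$
*In particular, $B^\beta$ and the $u_g$ generate $B$.*

(ii) *Let $A\subseteq B^\beta$ be a von Neumann subalgebra normalized by the $u_g$. If $A$ and the $u_g$ generate $B$, then $A=B^\beta$.*

*Proof.* (i) The summands $e_{\gamma\delta}\beta_\gamma(y)e_\gamma$ have mutually orthogonal initial spaces and mutually orthogonal final spaces. So the sum converges strongly to a $\beta$-fixed element, and defines a normal contraction satisfying (2). By (2), every corner $e_{\gamma'}Be_\gamma$ lies in $B^\beta e_\gamma$, which gives the last assertion.

(ii) For $x\in B^\beta$, comparing matrix entries gives
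$$T_\delta(x)=\sum_\gamma e_{\gamma\delta}\,x\,e_\gamma=\int_G\overline{\langle g,\delta\rangle}\,u_gxu_g^*\,dg.\tag{3}$$
Hence $T_\delta(A)\subseteq A$. Since $u_ge=e$, we have $T_\delta(au_g)=T_\delta(a)\in A$ for $a\in A$. The products $au_g$ span a $\sigma$-weakly dense $*$-subalgebra of $B$, so $T_\delta(B)\subseteq A$.

Now let $x\in B^\beta$, and let $\omega\in B_*$ vanish on $A$. By (3), every Fourier coefficient of the continuous function $g\mapsto\omega(u_gxu_g^*)$ is zero. Thus $\omega(x)=0$, and $x\in A$ by the Hahn–Banach theorem. ∎

### §1.3. Almost periodic weights (Connes [2], [3]).

Let $\phi$ be an n.f.s. weight on $M$ that is *almost periodic*, meaning that its modular operator is diagonal: $\Delta=\sum_\gamma\gamma P_\gamma$. Let $\Gamma\subseteq\mathbf R_+^*$ be the countable group generated by the eigenvalues, with the discrete topology, and let $G=\hat\Gamma$. The homomorphism $\iota:\mathbf R\to G$ given by $\langle\iota(t),\gamma\rangle=\gamma^{it}$ has dense range, because its range has trivial annihilator.

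The unitaries $U_g=\sum_\gamma\langle g,\gamma\rangle P_\gamma$ satisfy $U_{\iota(t)}=\Delta^{it}$, so by density they all normalize $M$. Thus $\alpha_g=\operatorname{Ad}U_g$ is an action of $G$ with $\alpha_{\iota(t)}=\sigma_t^\phi$. Its fixed-point algebra is the centralizer $M_\phi$.

We need two standard properties of $\phi$, and recall their proofs.

First, *$\phi$ is semifinite on $M_\phi$*. Each set $\{b\in M_+:\phi(b)\le c\}$ is convex, $\sigma$-weakly closed and $\sigma^\phi$-invariant. It is therefore preserved by $\alpha$, and by the normal projection $\int_G\alpha_g\,dg$ of $M$ onto $M_\phi$. So the positive elements of finite weight in $M_\phi$ span a $\sigma$-weakly dense subspace of $M_\phi$.

Second,
$$\sigma_t^\phi(a)=\gamma^{it}a\ \text{ for all }t\quad\Longrightarrow\quad\phi(aa^*)=\gamma\,\phi(a^*a)\ \text{ in }[0,\infty].\tag{4}$$
Let $\Lambda$ be the GNS map. If $\phi(a^*a)<\infty$, then $\Delta\Lambda(a)=\gamma\Lambda(a)$. The left Hilbert algebra of $\phi$ is full [14, Chapter VII]; that is, $\Lambda(a)\in\operatorname{Dom}\Delta^{1/2}$ implies $\phi(aa^*)=\|\Delta^{1/2}\Lambda(a)\|^2$. This gives (4) when $\phi(a^*a)<\infty$. If $\phi(aa^*)<\infty$, apply the same argument to $a^*$. Otherwise both sides are infinite.

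## §2. The discrete decomposition.

Keep the notation of §1.3. Put $N=M\rtimes_\alpha G$, and let $\beta$ be the dual action of $\Gamma$, with fundamental projection $e$.

**Proposition 2.1.** *There is an n.f.s. trace $\operatorname{Tr}$ on $N$ with $\operatorname{Tr}\circ\beta_\gamma=\gamma^{-1}\operatorname{Tr}$. If $M$ is purely infinite, then $M\simeq N\rtimes_\beta\Gamma$.*

*Proof.* Lemma 1.2.2(ii) gives $N^\beta=M$. For $y\in N$, put $a_{\gamma,\delta}=T_{\gamma/\delta}(\beta_\delta^{-1}(y))\in M$. By (2),
$$e_\gamma ye_\delta=a_{\gamma,\delta}\,e_\delta=e_\gamma\,a_{\gamma,\delta},\qquad\sigma_t^\phi(a_{\gamma,\delta})=(\gamma/\delta)^{it}a_{\gamma,\delta}.$$
In particular $e_\gamma Ne_\gamma=M_\phi e_\gamma$. The map $b\mapsto be_\gamma$ is an isomorphism of $M_\phi$ onto this corner, since $b=\sum_\delta\beta_\delta(be_\gamma)$. Hence
$$\operatorname{Tr}(y)=\sum_\gamma\gamma^{-1}\phi(a_{\gamma,\gamma})\qquad(y\in N_+)$$
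is a faithful normal weight. For arbitrary $y\in N$, matrix multiplication and (4) give
$$\operatorname{Tr}(y^*y)=\sum_{\gamma,\delta}\delta^{-1}\phi(a_{\gamma,\delta}^*a_{\gamma,\delta})=\sum_{\gamma,\delta}\gamma^{-1}\phi(a_{\gamma,\delta}a_{\gamma,\delta}^*)=\operatorname{Tr}(yy^*).$$

This trace is semifinite, because it is semifinite on each $M_\phi e_\gamma$ and $\sum e_\gamma=1$. The automorphism $\beta_\delta$ moves the diagonal entry at $\gamma$ to $\delta\gamma$, so it multiplies $\operatorname{Tr}$ by $\delta^{-1}$.

Finally, (B) gives $N\rtimes_\beta\Gamma\simeq M\otimes B(\ell^2(\Gamma))$, which is isomorphic to $M$ when $M$ is purely infinite. ∎

## §3. The continuous decomposition.

**Theorem 3.1.** *Let $\alpha$ be an action of a compact group $G$ on a von Neumann algebra $M$, and let $\beta$ be the dual action of $\Gamma=\hat G$ on $N=M\rtimes_\alpha G$. Let $\iota:E\to G$ be a continuous homomorphism, with dual $j:\Gamma\to\hat E$. Then there is an isomorphism*
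$$M\rtimes_{\alpha\circ\iota}E\;\simeq\;\operatorname{Ind}\beta$$
*carrying the dual action of $\hat E$ to the induced action.*

*Proof.* Put $B=L^\infty(\hat E)\otimes N$. Let $A\subseteq B$ be the von Neumann algebra generated by $1\otimes M$ and the unitaries
$$w_t=\chi_t\otimes u_{\iota(t)}\qquad(t\in E).$$
By (A), $A\simeq M\rtimes_{\alpha\circ\iota}E$. Translation $\theta_k$ fixes $1\otimes M$ and multiplies $w_t$ by $\overline{\langle t,k\rangle}$, so it restricts to the dual action on $A$.

It remains to apply Lemma 1.2.2(ii) to $\tilde\beta$ and the unitaries $1\otimes u_g$, which satisfy (1).

- The action $\tilde\beta_\gamma$ fixes $1\otimes M$, and multiplies $w_t$ by $\langle t,j(\gamma)\rangle\overline{\langle\iota(t),\gamma\rangle}=1$. So $A\subseteq B^{\tilde\beta}$.
- Each $1\otimes u_g$ normalizes $1\otimes M$ and commutes with $w_t$. So it normalizes $A$.
- The algebra generated by $A$ and the $1\otimes u_g$ contains $1\otimes N$ and all $\chi_t\otimes1$. So it equals $B$.

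Therefore $A=B^{\tilde\beta}=\operatorname{Ind}\beta$. ∎

This is Proposition 3.3 of [6], without the assumption that $\iota$ has dense range.

**Corollary 3.2** (the main theorem of [6]). *Let $M$ be a purely infinite von Neumann algebra with an almost periodic n.f.s. weight $\phi$, and let $\Gamma\subseteq\mathbf R_+^*$ be generated by the point spectrum of $\Delta_\phi$. Then $M\simeq N\rtimes_\beta\Gamma$, where $N=M\rtimes_\alpha\hat\Gamma$ is semifinite and $\beta_\gamma$ scales its trace by $\gamma^{-1}$. The continuous decomposition of $M$ is isomorphic to the action of $\mathbf R_+^*$ induced from $\beta$.*

*Proof.* The first assertion is Proposition 2.1. For the second, take $E=\mathbf R$ in Theorem 3.1, with $\alpha$ and $\iota$ as in §1.3. Then $\alpha\circ\iota=\sigma^\phi$, and $j$ is the inclusion of $\Gamma$ in $\mathbf R_+^*$. ∎

## §4. A model for the trace-scaling flow on the injective II$_\infty$ factor.

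The exponent $s=\pm1$ below accommodates both conventions for scaling a trace.

**Theorem 4.1.** *Let $\Gamma$ be a countable dense subgroup of $\mathbf R_+^*$. Let $\beta$ be an action of $\Gamma$ on the injective II$_\infty$ factor $N$, with $\operatorname{Tr}\circ\beta_\gamma=\gamma^s\operatorname{Tr}$.*

(i) *If $\beta$ has a fundamental projection, then $\operatorname{Ind}\beta$ is an injective II$_\infty$ factor, and its trace $\tau$ satisfies $\tau\circ\theta_\mu=\mu^s\tau$ for all $\mu\in\mathbf R_+^*$.*

(ii) *Every such $\beta$ has a cocycle perturbation with a fundamental projection, to which* (i) *then applies.*

*Proof.* (i) Put $B=L^\infty(\mathbf R_+^*)\otimes N$ and $A=B^{\tilde\beta}$. Regard $e_\gamma$ and $u_g$ as constant functions in $B$. As in §1.3, the map $\iota:\mathbf R\to\hat\Gamma$ has dense range.

*$A$ is a factor.* By (1), $\chi_t\otimes u_{\iota(t)}\in A$. An element $z$ of the center of $A$ commutes with this unitary, and with $\chi_t\otimes1$, which is central in $B$. So $z$ commutes with every $u_{\iota(t)}$, and by density with every $u_g$. By Lemma 1.2.2(i), $z$ is central in $B$. Thus $z$ is a $\Gamma$-invariant function in $L^\infty(\mathbf R_+^*)$, which is constant because $\Gamma$ is dense.

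*$A$ is injective.* The algebra $B$ is injective, and averaging $\tilde\beta$ with an invariant mean on $\Gamma$ gives a norm one projection of $B$ onto $A$.

*The trace.* The n.f.s. trace
$$\operatorname{Tr}_B(f)=\int_0^\infty\operatorname{Tr}(f(\mu))\,\mu^s\,\frac{d\mu}{\mu}$$
on $B$ is preserved by $\tilde\beta$ and is multiplied by $\nu^s$ under $\theta_\nu$. Define a normal weight on $A$ by $\tau(x)=\operatorname{Tr}_B(exe)$. For $x\in A$, invariance under $\tilde\beta$ gives
$$\tau(x^*x)=\sum_\gamma\|e_\gamma xe\|_2^2=\sum_\gamma\|exe_{\gamma^{-1}}\|_2^2=\tau(xx^*).$$
This trace is faithful, since $x=\sum_\gamma\tilde\beta_\gamma(xe)$. It is semifinite: if projections $p_n\in B$ of finite trace increase to $e$, then the projections $T_1(p_n)\in A$ increase to $1$, and $\tau(T_1(p_n))=\operatorname{Tr}_B(p_n)$.

Since $\theta$ fixes $e$, we have $\tau\circ\theta_\nu=\nu^s\tau$. Automorphisms of type I and type II$_1$ factors preserve the trace, so $A$ is of type II$_\infty$.

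(ii) Choose isometries $v_\delta\in N$, for $\delta\in\Gamma$, with $\sum v_\delta v_\delta^*=1$. The unitary
$$c_\gamma=\sum_\delta v_{\gamma\delta}\,\beta_\gamma(v_\delta)^*$$
is determined by the relations $c_\gamma\beta_\gamma(v_\delta)=v_{\gamma\delta}$. These relations give $c_{\gamma\gamma'}=c_\gamma\beta_\gamma(c_{\gamma'})$. They also show that the action $\operatorname{Ad}c_\gamma\circ\beta_\gamma$ sends $v_1v_1^*$ to $v_\gamma v_\gamma^*$, so $v_1v_1^*$ is fundamental for it. ∎

**Remark 4.2.** By the uniqueness theorems of Connes [4] and Haagerup [8], the flow in (i) is *the* trace-scaling flow on the injective II$_\infty$ factor. As in [6], uniqueness is needed only to justify this name.

The action used in [6] is the discrete decomposition of a tensor product of two Powers factors. It is a dual action, so (i) applies to it.

One can also write down an example directly. Let $\Gamma$ be generated by $\mu_1,\mu_2$, with $\log\mu_1/\log\mu_2$ irrational. The injective II$_\infty$ factor $N_0$ has automorphisms $\rho_i$ scaling the trace by $\mu_i$, because the hyperfinite II$_1$ factor has fundamental group $\mathbf R_+^*$ [11]. On $N_0\otimes N_0\otimes B(\ell^2(\Gamma))$ put
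$$\beta_\gamma=\rho_1^m\otimes\rho_2^n\otimes\operatorname{Ad}\lambda_\gamma,\qquad\gamma=\mu_1^m\mu_2^n,$$
where $\lambda$ is the regular representation. The projection onto any one basis vector of $\ell^2(\Gamma)$ gives a fundamental projection.

## §5. Examples concerning the hypotheses.

Theorem 4.2 of [6] asserts the conclusion of Theorem 4.1(i), with $s=1$, for *every* trace-scaling action of the group generated by $\mu_1,\mu_2\in(0,1)$, assuming that $\mu_1/\mu_2$ is irrational. The first two examples show that neither of the changes made in §4 can simply be dropped.

**Example 5.1.** Take $\mu_1=1/2$ and $\mu_2=1/\sqrt2$. Their ratio is irrational, but $\Gamma=\mu_2^{\mathbf Z}$ is discrete. The nonconstant $\Gamma$-periodic scalar functions are central in $\operatorname{Ind}\beta$, so it is not a factor. The intended hypothesis is presumably that $\log\mu_1/\log\mu_2$ is irrational.

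**Example 5.2.** Suppose that $\log\mu_1/\log\mu_2$ is irrational. (The pair $\mu_1=1/2$, $\mu_2=1/\sqrt3$ satisfies both this hypothesis and the printed one.) Let $\rho$ be an action of $\mathbf R_+^*$ on $N_0$ with $\operatorname{Tr}\circ\rho_\mu=\mu\operatorname{Tr}$, as provided by §4. Define a character of $\Gamma$ by $\varepsilon(\mu_1^m\mu_2^n)=(-1)^m$. On the injective II$_\infty$ factor $N_0\otimes M_2(\mathbf C)$ consider the trace-scaling action
$$\beta_\gamma=\rho_\gamma\otimes\operatorname{Ad}\begin{pmatrix}1&0\\0&\varepsilon(\gamma)\end{pmatrix}.$$

The formula $(\tilde\rho_\mu f)(\nu)=\rho_\mu(f(\mu\nu))$ defines a continuous action of all of $\mathbf R_+^*$ on $L^\infty(\mathbf R_+^*)\otimes N_0$. An off-diagonal entry $x$ of an element of $\operatorname{Ind}\beta$ satisfies $\tilde\rho_\gamma(x)=\varepsilon(\gamma)x$ for $\gamma\in\Gamma$. The kernel of $\varepsilon$ is dense in $\mathbf R_+^*$, so $x$ is fixed by every $\tilde\rho_\mu$. Taking $\mu=\mu_1$ gives $x=-x$.

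Hence $\operatorname{Ind}\beta$ consists of diagonal matrices, and $\operatorname{diag}(1,0)$ is a nontrivial central projection in it. Yet by Theorem 4.1 a cocycle perturbation of $\beta$ induces a factor. The reduction to a single action by outer conjugacy, with which the proof in [6] begins, is therefore not valid.

**Example 5.3.** The core $N$ in Corollary 3.2 is semifinite, as stated in the abstract and §2 of [6]. It need not be of type II$_\infty$, as the introduction there says.

Let $M$ be the infinite tensor product of copies of $M_2(\mathbf C)$, with respect to states whose eigenvalue ratios $r_n\in[1/3,1/2]$ are multiplicatively independent. This is a type III factor [1], [12], and the product state $\phi$ is almost periodic. Here $G=\mathbf T^{\mathbf N}$ acts by independent diagonal rotations on the tensor factors, so $M_\phi$ is the diagonal algebra. The corners $e_\gamma Ne_\gamma\simeq M_\phi$ are abelian, and $N$ is of type I.
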